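\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fU{\mathfrak{U}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\pgl{\mathfrak{pgl}}
\newcommand\osp{\mathfrak{osp}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\ann{\mathfrak{ann}}
\newcommand\CC{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
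\numberwithin{equation}{section}

\begin{document}

\title{The supersymmetry gap for parabolic supergeometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the symmetry superalgebra of any non-flat supergeometry of finite type by the annihilator of an even vector in an explicit module. Neither transitivity nor a canonical Cartan connection is required. For the geometries modelled on flag supermanifolds of $\pgl(m|n)$ and $\osp(m|n)$, we prove that the bound is attained, for every type of flags, as soon as $m$ and $n$ are large.

We compute the submaximal symmetry dimension of projective and conformal supergeometries of large dimension, and of all six geometries of type $D(2,1;a)$, for every $a$. We also show that the classical bound in terms of harmonic curvature is false in supergeometry: for odd Grassmannians it predicts a gap quadratic in the rank, while the true gap is at most linear.
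\end{abstract}

\maketitle

\section{Introduction and main results}

In 1896, A.~Tresse proved that a second order ODE has either $8$ point symmetries or at most $3$. Similar gaps were found by E.~Cartan for $(2,3,5)$-distributions in 1910, and by I.~Egorov \cite{Eg} in 1951 for projective structures in dimension $N\ge3$, where the symmetry dimension drops from $N^2+2N$ to $N^2-2N+5$. Building on \cite{CN}, Kruglikov and The \cite{KT} solved this problem for all complex parabolic geometries. If $\fg=\fm\oplus\fp$ is the model, with $\fm=\fg_{<0}$ and $\fp=\fg_{\ge0}$, then the symmetry dimension of a non-flat geometry is at most
\begin{equation}\label{UKT}
\fU_{\rm KT}=\max\{\dim\pr(\fm,\ann_{\fg_0}(\phi)):\ 0\ne\phi\in H^2(\fm,\fg)_{>0}\},
\end{equation}
where $\pr$ is the Tanaka prolongation inside $\fg$, and this bound is almost always attained.

For supergeometries, the inequality $\dim\sym\le\dim\fg$ was proved in \cite{KST2}, and flat models for the exceptional Lie superalgebras were studied in \cite{KST1,KL,EKT}. Much less is known about curved structures. The closest result is that of \cite{KST1}: a non-flat \emph{locally transitive} distribution of super Hilbert--Cartan type has at most $(10|8)$ symmetries, and this is sharp. Escofet, Kruglikov and The \cite[\S5.3]{EKT} ask for the submaximal dimension of their six $D(2,1;a)$ geometries. (The gap problem of supergravity, see e.g.\ \cite{DGS}, is related but different: it counts Killing spinors.)

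There are three obstacles to the method of \cite{KT}. Kostant's theorem \cite{Ko} fails for Lie superalgebras, cf.\ \cite{Po,Co}. The general theory of normal Cartan connections is not available. Finally, the curvature can be nilpotent, so that a non-flat geometry need not have a single non-flat point. In this paper we overcome these obstacles.

We work in the holomorphic category. Let $\fg=\fm\oplus\fp$ be a finite-dimensional graded Lie superalgebra with $\fm$ generated by $\fg_{-1}$, and let $k\ge0$ be such that
\begin{equation}\label{hyp}
H^0(\fm,\fg)_{\ge0}=0,\qquad H^1(\fm,\fg)_{>k}=0.
\end{equation}
We consider geometries of type $(\fg,\fp)$ and order $k$, see Definition \ref{geom}. For $k=0$ these are all strongly regular filtered $G_0$-structures of finite type \cite{KST2}, with $\fg=\pr(\fm,\fg_0)$. The case $k=1$ includes projective structures and the curved versions of the higher order reductions in \cite{EKT}.

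In Section \ref{S2} we define a graded $\fg$-module $\cK$, the \emph{curvature module}. It consists of the polynomial linearized curvatures, and its subspace of $\fm$-invariants is $H^2(\fm,\fg)_{>k}$. For $\psi\in\cK$, let $\ann(\psi)\subset\fg$ be the annihilator.

\begin{theorem}\label{T1}
For every non-flat geometry of type $(\fg,\fp)$ and order $k$ on a connected supermanifold, there are a filtration of its symmetry superalgebra and a nonzero even $\psi\in\cK$ such that
\[
\gr(\sym)\subset\ann(\psi).
\]
\end{theorem}

Let $\fS$ be the maximal total dimension of $\sym$ among non-flat geometries, and $\fU$ that of $\ann(\psi)$ among nonzero even $\psi\in\cK$. Define $\fS_{\bar1}$ and $\fU_{\bar1}$ in the same way using odd dimensions, so that $\fS_{\bar1}$ counts supersymmetries. Then $\fS\le\fU$ and $\fS_{\bar1}\le\fU_{\bar1}$. For parabolic $\fp$, computing these bounds is a finite-dimensional problem (Lemma \ref{extremal}). We say that $\psi$ is \emph{realized} if some non-flat geometry has $\gr(\sym)=\ann(\psi)$.

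\begin{theorem}\label{T2}
Let $\fg=\pgl(V)$ or $\osp(V)$, let $\fp$ be any parabolic subalgebra, with grading element $Z$, and let $k$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[(a)] If $\fg$ has rank at least $35$, then every even lowest weight vector of $H^2(\fm,\fg)_{>k}$ is realized, by a locally transitive geometry.
\item[(b)] Let $U\subset V$ be an eigenspace of $Z$ (the kernel, if $\fg=\osp(V)$), of dimension $(m|n)$ and total codimension $d$. Suppose $m,n\ge20(d+30)$. Then non-flat geometries exist if and only if $H^2(\fm,\fg)_{>k}\ne0$, and in that case
\[
\fS=\fU,\qquad \fS_{\bar1}=\fU_{\bar1}.
\]
\end{enumerate}
\end{theorem}

Thus the bound is sharp for flags, or isotropic flags, of any fixed type in a superspace of large even and odd dimensions. We made no attempt to optimize the constants.

\begin{theorem}\label{T3}
The submaximal symmetry dimensions of projective, conformal and $D(2,1;a)$ supergeometries are given in Table \ref{tab}. For each of the six parabolics of $D(2,1;a)$ we also have $\fS_{\bar1}=5$, and there is a non-flat geometry with $\dim\sym=(5|5)$.
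\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{l|c|c|c|c}
Geometry & $\fg$ & $k$ & Range & $\fS$\\ \hline
Projective on $M^{m|n}$ & $\pgl(m+1|n)$ & $1$ & $m,n\ge22$ & $N^2-2N+6$\\
Conformal on $M^{m|n}$ & $\osp(m+2|n)$ & $0$ & $m,n\ge22$ & $\dim\fg-3N+6$\\
$\fp^{\rm I}_2,\ \fp^{\rm I}_{23},\ \fp^{\rm IV}_{123}$ & $D(2,1;a)$ & $0$ & $a\ne0,-1$ & $10$\\
$\fp^{\rm I}_1,\ \fp^{\rm I}_{12},\ \fp^{\rm I}_{123}$ & $D(2,1;a)$ & $1$ & $a\ne0,-1$ & $10$
\end{tabular}
\medskip
\caption{Submaximal dimensions; $N=m+n$, and parabolics are labeled as in \cite{EKT}.}\label{tab}
\end{table}

The projective value exceeds Egorov's by one. The next result is a more drastic departure from the classical theory, and it shows that $\cK$ cannot be replaced by $H^2(\fm,\fg)$ in Theorem \ref{T1}.

\begin{theorem}\label{T4}
Let $\fg=\pgl(m|n)$, $m,n\ge11$, carry the $|1|$-grading with $\fg_0=\fg_{\bar0}$, so that the flat model is a Grassmannian of dimension $(0|mn)$. Then \eqref{hyp} holds with $k=0$, and, allowing $\phi$ of either parity in \eqref{UKT},
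\[
\fU_{\rm KT}\ \le\ \dim\fg-mn+9\ <\ \dim\fg-4(m+n)+9\ \le\ \fS .
\]
\end{theorem}

Several ingredients are adapted from classical geometry. Geometries of order $k$ are modelled on \cite{CS}. The twisted de Rham complex describes deformations of parabolic geometries \cite{Cap}. For weighted jets see \cite{Mo,Kr}; the comparison of leading terms goes back to Poincar\'e and is standard in CR geometry \cite{CM}. The reduction to extremal vectors, and the construction of a model by deforming an annihilator, follow \cite{KT}. Our replacement for Kostant's theorem is Proposition \ref{local}, which holds for every Borel subalgebra.

Section \ref{S2} contains the definitions and the proof of Theorem \ref{T1}. In Section \ref{S3} we study cohomology and annihilators. In Section \ref{S4} we construct the models and complete the proofs of Theorems \ref{T2}--\ref{T4}. Section \ref{S5} lists what remains open.

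Notations: $\Lambda^j$ and Schur functors are taken in the super sense. A dimension written as one number is the total dimension. Formulas with forms and vector fields are written for even elements; odd ones are first multiplied by an odd constant. For Lie superalgebras we refer to \cite{Kac,Mu}.

\section{Curved supergeometries, curvature and the upper bound}\label{S2}

\subsection{Geometries of order $k$}

A \emph{gauge} on a supermanifold $M$ is an even $\fg$-valued $1$-form $A$ whose $\fm$-component $A_-$ is a coframe. Through $A_-$, a $\fg$-valued $j$-form becomes a function with values in $C^j=\Lambda^j\fm^*\otimes\fg$. We call the grading of $C^j$ \emph{homogeneity}, and write $F^r$ for the forms all of whose components have homogeneity at least $r$. Thus $A\in F^0$, every $\fp$-valued $1$-form lies in $F^1$, and adding an element of $F^1$ to $A$ does not change the filtration. Put $K=dA+\frac12[A,A]$ and $d_A=d+[A,\cdot]$.

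Write $A_-=\sum A^au_a$ in a homogeneous basis of $\fm$, and let $X_a$ be the dual frame. The condition $K\in F^1$ says that the $X_a$ satisfy the relations of the $u_a$ modulo frame fields of higher degree. In this case
\begin{equation}\label{dA}
d_A=\partial+\sum A^a\wedge X_a+(\cO_M\text{-linear terms that raise homogeneity}),
\end{equation}
where $\partial$ is the Chevalley--Eilenberg differential and $X_a$ acts on the coefficients. In particular, $d_A$ preserves $F^r$ and induces $\partial$ on $F^r/F^{r+1}$.

\begin{definition}\label{geom}
A geometry of type $(\fg,\fp)$ and order $k$ is given by local gauges with $K\in F^{k+1}$, considered up to $P$-valued gauge transformations and addition of $1$-forms from $F^{k+1}$. It is flat if one can achieve $K=0$ near every point. A symmetry is a vector field $X$ such that locally $L_XA\in d_A\lambda+F^{k+1}$ for some $\fp$-valued function $\lambda$.
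\end{definition}

For a symmetry, $L_X$ preserves all $F^r$. It follows that symmetries do not depend on the choice of gauge and form a Lie superalgebra $\sym$. For $k=0$ a geometry is a class of coframes with symbol $\fm$, modulo $G_0$ and the changes that are trivial on the associated graded tangent bundle. This is a filtered $G_0$-structure, and $\sym$ has its usual meaning.

Since $L_XA=d_A\iota_XA+\iota_XK$, the function $s=\iota_XA-\lambda$ turns the symmetry condition into
\begin{equation}\label{symeq}
d_As+\iota_XK\in F^{k+1},\qquad A_-(X)=s_- .
\end{equation}
Every $s\in F^{k+1}$ solves \eqref{symeq} with $X=0$. A flat geometry locally has $\sym\supset\fg$.

\subsection{The curvature module}

Let $\omega$ be the Maurer--Cartan form of $\exp\fm$, an open subset of the (local) homogeneous space $G/P$. Let $\cO$ be the algebra of polynomial functions on $\exp\fm$, where coordinates dual to $\fg_{-j}$ have degree $j$. The complex
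\[
\Omega^j=\cO\otimes C^j,\qquad \nabla=d_\omega=\partial+\sum\omega^a\wedge X_a,
\]
is graded by the \emph{degree}, which is the sum of the degree in $\cO$ and the homogeneity.

The functions $\hat\xi(x)=\Ad_{x^{-1}}\xi$, $\xi\in\fg$, are parallel, and they identify $\Omega$ with the polynomial de Rham complex tensored with $\fg$. Hence $H^0(\Omega)=\fg$ and the higher cohomology vanishes. The natural action of $\fg$ on $\fg$-valued forms on $G/P$ reads
\begin{equation}\label{action}
\xi\cdot\sigma=[\hat\xi,\sigma]-(\nabla\iota_\xi+\iota_\xi\nabla)\sigma,
\end{equation}
where $\iota_\xi$ is the contraction with the vector field $X_\xi$ given by $\omega(X_\xi)=\hat\xi_-$. This action commutes with $\nabla$. It preserves $F^r$, because the filtration of $C^j=\Lambda^j(\fg/\fp)^*\otimes\fg$ is $\fp$-invariant. The subalgebra $\fm$ acts on the factor $\cO$ only, by right-invariant vector fields, and $\fg_0$ acts on both factors in the obvious way. By the first condition in \eqref{hyp}, $X_\xi\ne0$ for $\xi\ne0$.

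\begin{definition}
The curvature module is $\cK=H^2(F^{k+1}\Omega,\nabla)$.
\end{definition}

Its graded components are finite-dimensional and have degrees $>k$. Fix a graded complement $\mathcal N$ to $\partial C^1_{>k}$ in $C^2_{>k}$. It need not be invariant.

\begin{lemma}\label{normal}
Every closed form in $F^{k+1}\Omega^1$ lies in $\nabla F^{k+1}\Omega^0$. Every class in $\cK$ has exactly one representative in $\cO\otimes\mathcal N$. Moreover, $\cK^{\fm}=H^2(\fm,\fg)_{>k}$.
\end{lemma}

\begin{proof}
Let $b\in F^{k+1}\Omega^1$ satisfy $\nabla b\in\cO\otimes\mathcal N$, and let $b_r$ be its component of lowest homogeneity. Then $\partial b_r\in\cO\otimes\mathcal N$, so $\partial b_r=0$, and $b_r=\partial s_r$ by \eqref{hyp}. Replacing $b$ by $b-\nabla s_r$ and repeating, we get $b\in\nabla F^{k+1}\Omega^0$. This gives the first claim and the uniqueness. For existence, subtract suitable forms $\nabla b_r$ for $r=k+1,k+2,\dots$ in turn. Finally, $\fm$ preserves $\cO\otimes\mathcal N$ and $\cO^\fm=\CC$, so the $\fm$-invariant classes are represented by the constant cocycles in $\mathcal N$.
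\end{proof}

\subsection{Leading terms}

Consider a gauge with $K\in F^{k+1}$ near a point $o$. Give $X_a$ the order $j$ if $u_a\in\fg_{-j}$. Say that a germ $f$ has degree at least $r$ if $(Df)(o)=0$ for all products $D$ of frame fields of total order less than $r$. The ordered monomials in the $X_a$ form a basis of differential operators. Hence evaluation at $o$ identifies the associated graded algebra of germs with the graded dual of $U(\fm)$, that is, with $\cO$, and the $X_a$ induce the left-invariant fields.

Taking homogeneity into account, every nonzero germ of a $\fg$-valued form gets a degree and a \emph{leading term} in $\Omega$. The same holds for vector fields, viewed as $\fm$-valued functions, and the passage to leading terms respects their brackets. By \eqref{dA}, the operator $d_A$ does not lower the degree and induces $\nabla$.

\begin{proposition}\label{leading}
The leading term of a nonzero symmetry is $X_\xi$ for some $\xi\in\fg$, so that $\gr(\sym)$ is a graded subalgebra of $\fg$. If $K\ne0$, then its leading term $\kappa$ is closed, and $\gr(\sym)$ annihilates $[\kappa]\in\cK$.
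\end{proposition}

\begin{proof}
Let $s$ solve \eqref{symeq} with $X\ne0$. We may assume that $s$ has values in $\fg_{\le k}$. Let $s_0$ be its leading term, of degree $w$. As $K$ has positive degree, \eqref{symeq} gives $\nabla s_0\in F^{k+1}$. By Lemma \ref{normal}, $s_0\equiv\hat\xi$ modulo $F^{k+1}$, where $0\ne\xi\in\fg_w$. After adding an element of $F^{k+1}$ to $s$, its leading term is $\hat\xi$. So the leading term of $X$ is $X_\xi$.

Let $\kappa$ have degree $\delta$. It is closed by the Bianchi identity. The form $b=d_As+\iota_XK\in F^{k+1}$ has degree greater than $w$, and
\begin{equation}\label{db}
d_Ab=[K,s]+d_A\iota_XK
\end{equation}
has degree at least $w+\delta$. If the degree of $b$ is smaller than $w+\delta$, then its leading term is closed, and Lemma \ref{normal} allows us to remove it by adding to $s$ an element of $F^{k+1}$ of the same degree. So we may assume that $b$ has degree at least $w+\delta$. By \eqref{action}, the part of \eqref{db} of degree $w+\delta$ now says that $\xi\cdot\kappa\in\nabla F^{k+1}\Omega^1$.
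\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose a point $o$ near which the geometry is not flat. Symmetries are determined by their germs at $o$. Adding to $A$ a form $b_r$ of homogeneity $r>k$ changes the curvature function by $\partial b_r$ modulo $F^{r+1}$. After finitely many such steps, $K$ has values in $\mathcal N$. It is nonzero, and its leading term $\kappa$ is even and lies in $\cO\otimes\mathcal N$. Thus $\psi=[\kappa]\ne0$ by Lemma \ref{normal}, and Proposition \ref{leading} applies.
\end{proof}

\subsection{Extremal vectors}

From now on $\fg$ is $\pgl(V)$, $\osp(V)$ or exceptional, and $\fp$ is parabolic. Let $\fh\subset\fg_0$ be a Cartan subalgebra, $Z\in\fh$ the grading element, $e_\gamma$ the root vectors and $h_\gamma=[e_\gamma,e_{-\gamma}]$. If $\psi\in\cK$ is a nonzero vector of weight $\mu$, then $\mu(Z)>0$ and
\[
\ann(\psi)=\ker\mu\oplus\langle e_\gamma:\gamma\in R\rangle
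\]
for a set of roots $R=R(\psi)$. This set is \emph{closed}: if $\alpha,\beta\in R$ and $\alpha+\beta$ is a root, then $\alpha+\beta\in R$. We call $\gamma$ \emph{two-sided} if $\pm\gamma\in R$; in that case $\mu(h_\gamma)=0$.

We call $\psi$ \emph{extremal} if it is annihilated by the nilradical of a Borel subalgebra of $\fg_{\bar0}$ that contains $\fh\oplus\fm_{\bar0}$. Then $R$ contains the even roots of $\fm$, and at least one of $\pm\gamma$ for each even root $\gamma$.

\begin{lemma}\label{extremal}
{\rm(a)} For every nonzero even $\psi\in\cK$ there is an even extremal vector whose annihilator is at least as large in both parities. Extremal vectors span a finite-dimensional space.

{\rm(b)} Let $\fh\oplus\fn$ be a Borel subalgebra of $\fg$ with $\fm\subset\fn$. Then $\cK^\fn=H^2(\fn,\fg)_{>k}$.

{\rm(c)} The only eigenvalue of the Casimir element on $\cK$ is its eigenvalue on $\fg$.
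\end{lemma}

\begin{proof}
(a) The even Borel subgroup in question preserves the finite-dimensional spaces $\cK_{\le r}$. By Borel's theorem it has a fixed point in the closure of the orbit of $[\psi]$, and the dimensions of the annihilator are upper semicontinuous. The second claim follows from Lemma \ref{normal}, since $\cO^{\fm_{\bar0}}$ is finite-dimensional.

(b) In degrees $>k$, the rows $H^0(\fm,\fg)$ and $H^1(\fm,\fg)$ of the Hochschild--Serre spectral sequence for the ideal $\fm\subset\fn$ vanish. Hence $H^2(\fn,\fg)_{>k}=H^2(\fm,\fg)_{>k}^{\fn}$.

(c) A nonzero generalized eigenspace is a submodule, so it contains an $\fn$-invariant vector of some weight $\mu$. Let $M(\mu)$ be the Verma module with lowest weight $\mu$. By (b), $\operatorname{Ext}^2_{(\fg,\fh)}(M(\mu),\fg)=H^2(\fn,\fg)_\mu\ne0$. So the Casimir element acts on $M(\mu)$ and on $\fg$ by the same scalar.
\end{proof}

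\section{Cohomology and annihilators}\label{S3}

In Sections \ref{Sloc}--\ref{Spc}, $\fg=\pgl(V)$ or $\osp(V)$, and we put $\ell=1$ or $\ell=2$, respectively. Let $v_i$ be a homogeneous basis of $V$ with weights $\ve_i$, and let $z_i=\ve_i(Z)$. For $\osp(V)$ the indices come in pairs $\pm i$ with $\ve_{-i}=-\ve_i$, and there is an index $0$ if $\dim V$ is odd. Every root has the form $\ve_i-\ve_j$.

Borel subalgebras $\fh\oplus\fn$ are given by linear orders of the indices, reversed by $i\mapsto-i$ in the orthosymplectic case; the roots of $\fn$ are the roots $\ve_j-\ve_i$ with $i<j$. An order is \emph{admissible} if $\fm\subset\fn$, as is the case when $z_i$ is non-increasing. Given an order, we write weights as $\mu=\sum_{i=1}^r\mu_i\ve_i$, using the first $r=\dim V$, resp.\ $r=\lfloor\frac12\dim V\rfloor$, indices. For an initial segment $L\subset\{1,\dots,r\}$ put
\[
\zeta_L(\mu)=\sum_{i\in L}\mu_i .
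\]
We have $\zeta_L\ge-\ell$ on the roots of $\fg$ and $\zeta_L\le0$ on those of $\fn$. Hence, for an admissible order,
\begin{equation}\label{floor}
\zeta_L\ge-\ell\quad\text{on all weights of }\Omega .
\end{equation}

\subsection{A substitute for Kostant's theorem}\label{Sloc}

A weight of $H^j(\fn,\fg)$ is a sum of at most $j+1$ roots, so it has at most $2j+2$ nonzero coordinates.

\begin{proposition}\label{local}
Let $\mu$ be a weight of $H^j(\fn,\fg)$ that vanishes on an interval $W\subset\{1,\dots,r\}$ with $|W|\ge j+3$. Then $\zeta_L(\mu)=-\ell$, where $L$ is the set of indices preceding $W$.
\end{proposition}

The proof of the following lemma imitates the removal of bivalent vertices in graph complexes.

\begin{lemma}\label{graph}
Let $S$ be a superspace with an ordered homogeneous basis and $\fn_S\subset\gl(S)$ the corresponding nilradical. Let $W$ be a set of indices and $\nu$ a weight such that $\nu_w=0$ and $f_w:=\sum_{a<w}\nu_a\ne0$ for all $w\in W$. Then $H^j(\fn_S,S^{\otimes t})_\nu=0$ for all $j<|W|$ and $t\ge0$.
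\end{lemma}

\begin{proof}
Adjoin mutually incomparable indices $\infty_1,\dots,\infty_t$, greater than all the old ones. For $a<b$ let $x_{ab}$ be supercommuting variables of parity $|a|+|b|+1$ and weight $\ve_a-\ve_b$. Identify $x_{a\infty_i}$ with $v_a$ in the $i$-th tensor factor. After rescaling the generators by signs, our complex is the space of polynomials of weight $\nu-\sum\ve_{\infty_i}$, with the differential $\sum_cd_c$. Here $d_c$ is the odd derivation with
\[
d_cx_{ab}=(-1)^{|a|}x_{ac}x_{cb}\quad\text{if }a<c<b,\qquad d_cx_{ab}=0\quad\text{otherwise}.
\]
For $w\in W$, let $n_w$ be the number of factors of the form $x_{aw}$ in a monomial. Since $\nu_w=0$, this is also the number of factors $x_{wb}$. The operator $d_w$ raises $n_w$ by one, and the other $d_c$ preserve it. On monomials with $n_w=1$ define
\[
h_w(x_{aw}x_{wb}\,y)=(-1)^{|a|}x_{ab}\,y .
\]
A direct check shows that $h_w$ anticommutes with $d_c$ for $c\ne w$, and with $h_{w'}$ for $w'\ne w$. On a monomial with $n_w=0$, the operator $h_wd_w$ counts the factors $x_{ab}$ with $a<w<b$. So it is multiplication by $f_w\ne0$.

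Let $B=\bigoplus B_i$ be the complex, graded by $n_w$. Then $B_1=d_wB_0\oplus\ker h_w$, and $B'=\ker h_w\oplus B_{\ge2}$ is a subcomplex. The quotient $B/B'$ is the cone of an isomorphism, so $B'$ has the same cohomology as $B$. Moreover, $B'$ is graded by all the $n_{w'}$ and is stable under all $d_c$ and the remaining $h_{w'}$. We can therefore repeat this step for each index in $W$. The final subcomplex has $n_w\ge1$ for all $w\in W$, so it vanishes in cohomological degrees $j<|W|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Enlarge $V$ by an even first index $\bot$ and an even last index $\top$, with $\top=-\bot$ for $\osp$. Let $\hat\fn$ be the new nilradical, and consider its cochains with trivial coefficients.

For $\pgl(V)$ put $\nu=\mu+\ve_\bot-\ve_\top$. A monomial of weight $\nu$ is a cochain of $\fn$ times either $x_{\bot a}x_{b\top}$ or $x_{\bot\top}$. The former products span $\gl(V)$, and the differential of $x_{\bot\top}$ is the identity. Thus
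\begin{equation}\label{hat}
H^j(\fn,\fg)_\mu=H^{j+2}(\hat\fn,\CC)_\nu .
\end{equation}
For $\osp(V)\cong\Lambda^2V^*$ we have $\hat\fn=\fn\ltimes V$ with $V$ Abelian, so \eqref{hat} holds with $\nu=\mu+2\ve_\bot$.

In both cases $f_w=\ell+\zeta_L(\mu)$ for $w\in W$. Suppose that this is nonzero. For $\pgl$, Lemma \ref{graph} with $t=0$ shows that \eqref{hat} vanishes. For $\osp$, let $S=\langle v_\bot,v_1,\dots,v_r\rangle$. Then $\hat\fn=\fn_S\ltimes\fu$, where $\fu^*$ is $\Lambda^2S$ or $S\oplus\Lambda^2S$. Each $\Lambda^q\fu^*$ is a sum of direct summands of tensor powers of $S$, so $H^p(\fn_S,\Lambda^q\fu^*)_\nu=0$ for $p\le j+2$. The double complex $C^p(\fn_S,\Lambda^q\fu^*)$ again shows that \eqref{hat} vanishes, a contradiction.
\end{proof}

\subsection{Vectors with a large annihilator}

\begin{definition}
A nonzero vector $\psi\in\cK$ of weight $\mu$ is deep if, for some admissible order, there are an initial segment $L$ and an interval $W\subset\{1,\dots,r\}$ immediately following it, with $|W|\ge2$ and
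\[
\zeta_L(\mu)=\zeta_{L\cup W}(\mu)=-\ell .
\]
\end{definition}

\begin{lemma}\label{split}
Let $\psi$ be deep, and let $\gamma\in R$ satisfy $\zeta_L(\gamma)>0$. Then $\gamma=\ve_a-\ve_b$ with $a\in L$, and either $b\in W$, or both $\ve_a-\ve_w$ and $\ve_w-\ve_b$ belong to $R$ for some $w\in W$.
\end{lemma}

\begin{proof}
We can write $\gamma=\ve_a-\ve_b$ with $a\in L$ and $b\notin L$. If $b\notin W$, choose $w\in W$, different from $-b$ in the orthosymplectic case. By \eqref{floor}, $R$ contains every root on which $\zeta_L$ or $\zeta_{L\cup W}$ is negative, in particular $\ve_b-\ve_w$ and $\ve_w-\ve_a$. Add each of them to $\gamma$.
\end{proof}

A \emph{core} of a weight vector $\psi$ is a set $W$ of at least seven indices, containing both parities, such that $z_w$ is constant on $W$ and $\ve_w-\ve_{w'}\in R$ for all distinct $w,w'\in W$. For $\osp$ we also require $W\cap-W=\emptyset$. An index $b\notin W$ is \emph{below} $W$ if $\ve_b-\ve_w\in R$, and \emph{above} $W$ if $\ve_w-\ve_b\in R$. Here $w\in W$ and $w\ne-b$; since $R$ is closed, the choice of $w$ does not matter.

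\begin{proposition}\label{core}
An extremal vector with a core $W$ is deep. More precisely, after possibly replacing $W$ by $-W$, we have $\mu|_W=0$, and one can take
\begin{equation}\label{defL}
L=\{a\notin W:\ z_a>z_W\ \text{ or }\ a\text{ is not below }W\},
\end{equation}
where $z_W$ is the common value of $z_w$ on $W$. All indices in $L$ are above $W$.
\end{proposition}

\begin{proof}
Let $b\notin\pm W$. One of the roots $\ve_b-\ve_w$ is even. As $\psi$ is extremal, $b$ is above or below $W$; it is above if $z_b>z_W$, and below if $z_b<z_W$.

For $\osp$, one of the roots $\ve_w+\ve_{w'}$, $w\ne w'$, is even. By closedness, all of $-W$ is above $W$ or all of it is below $W$, and the latter holds if $z_W>0$. Replacing $W$ by $-W$ if necessary, we assume that $z_W\ge0$ and that $-W$ is below $W$.

Now every $a\in L$ is above $W$ and has $z_a\ge z_W$, while every $b\notin L\cup W$ is below $W$ and has $z_b\le z_W$. For $\osp$ and $a\in L$, adding $\ve_w-\ve_a$ and $-\ve_w-\ve_{w'}$ shows that $-a$ is below $W$, so $-a\notin L$. Thus $L\cup W$ spans an isotropic subspace. In both cases there is therefore an admissible order that starts with $L$ and continues with $W$.

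Write $\fn=\fu\oplus\fn_W\oplus\fn'$. Here $\fu$ corresponds to the roots on which $\zeta_L$ or $\zeta_{L\cup W}$ is negative, $\fn_W$ to the roots $\ve_{w'}-\ve_w$, and $\fn'$ to the remaining roots. Each root of $\fu$ is $\ve_w-\ve_a$, $\ve_b-\ve_w$ or their sum, with $a\in L$ and $b\notin L\cup W$. So $\fu\oplus\fn_W$ annihilates $\psi$. This subalgebra is normalized by $\fn'$, hence $U(\fn')\psi$ contains an $\fn$-invariant weight vector. Its weight $\mu'$ satisfies $\mu'|_W=\mu|_W$ and $\zeta_L(\mu')=\zeta_L(\mu)$.

By Lemma \ref{extremal}(b), $\mu'$ is a weight of $H^2(\fn,\fg)$, so it has at most six nonzero coordinates. But $|\mu_w|$ is constant on $W$, because the roots $\ve_w-\ve_{w'}$ are two-sided. Hence $\mu|_W=0$, and Proposition \ref{local} gives $\zeta_L(\mu)=-\ell$.
\end{proof}

Let $U$ be an eigenspace of $Z$ (the kernel, for $\osp$), of dimension $(m|n)$ and codimension $d$.

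\begin{lemma}\label{count}
If a weight vector $\psi$ has no core among the indices of $U$, then the odd codimension of $\ann(\psi)$ is at least $mn-5\min(m,n)$ for $\pgl$, and at least $\lfloor m/2\rfloor n-5\min(m,n)$ for $\osp$.
\end{lemma}

\begin{proof}
Consider the indices of $U$, discarding the index $0$ for $\osp$. Each of them is joined by two-sided roots $\ve_i-\ve_j$ to at most $5$, resp.\ $10$, indices of the opposite parity, since otherwise closedness produces a core. These indices give $mn$, resp.\ $\lfloor m/2\rfloor n$, pairs $\pm\gamma$ of odd roots. At most $5\min(m,n)$ of the pairs are two-sided.
\end{proof}

\begin{proposition}\label{stable}
Let $m,n\ge20(d+30)$ and $H^2(\fm,\fg)_{>k}\ne0$. Then $\cK_{\bar0}\ne0$, and each of $\fU$ and $\fU_{\bar1}$ is attained at an even deep vector.
\end{proposition}

\begin{proof}
Choose an order with $z_i$ non-increasing in which the first twelve indices of $U$ are six even and six odd ones, and likewise the last twelve. Let $\psi_0$ be a lowest weight vector of a simple $\fg_0$-submodule of $H^2(\fm,\fg)_{>k}$. Its weight $\mu$ has at most six nonzero coordinates and is antidominant for the even part of $\fg_0$. So $\mu$ vanishes on the remaining, middle, indices of $U$. If $\alpha$ is a simple root involving only middle indices, then $\mu(h_\alpha)=0$, so $e_\alpha\psi_0$ is $\fn$-invariant, and it vanishes by simplicity. Thus $R(\psi_0)$ contains all roots that involve only middle indices.

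Some odd root vector $e_\beta$ does not annihilate $\psi_0$. Otherwise $|\mu_i|=|\mu_j|$ for all $i,j$ of opposite parities, and $\mu=0$. Let $\psi_1$ be the even one of $\psi_0$ and $e_\beta\psi_0$. Then $R(\psi_1)$ contains all roots $\ve_i-\ve_j$ with $i,j$ outside a set of at most $d+29$ indices. Since $\dim V\le3\max(m,n)$,
\[
\operatorname{codim}\ann(\psi_1)\le2(d+29)\dim V+1<\tfrac13mn\le\lfloor m/2\rfloor n-5\min(m,n).
\]
By Lemma \ref{extremal}(a), $\fU$ and $\fU_{\bar1}$ are attained at even extremal vectors. The odd codimensions of their annihilators are at most $\operatorname{codim}\ann(\psi_1)$. By Lemma \ref{count} they have cores, and by Proposition \ref{core} they are deep.
\end{proof}

\subsection{Projective and conformal gradings}\label{Spc}

Let $V=\CC v_*\oplus U$ in the projective case and $V=\CC v_*\oplus U\oplus\CC v_{-*}$ in the conformal case, with $v_*$ even, $z_*=1$ and $Z|_U=0$. Torsion-free projective structures are the geometries of order $1$ of the first type, and conformal structures are the geometries of order $0$ of the second.

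Let $L\ni*$ be an initial segment for an admissible order and $V_L\subset V$ its span. Let $T\subset\fm$ be spanned by the root vectors of $\ve_t-\ve_*$, $t\in L\setminus\{*\}$. The subcomplex of $C^\bullet$ on which $\zeta_L=-\ell$ is
\[
\Lambda^\bullet T^*\otimes V_L^*\otimes(V/V_L),\qquad\text{resp.}\qquad\Lambda^\bullet T^*\otimes\Lambda^2V_L^* .
\]
Here $V_L^*\cong T^*\oplus\CC$, and the differentials are the Koszul maps $\Lambda^jT^*\otimes T^*\to\Lambda^{j+1}T^*$, resp.\ $\Lambda^jT^*\otimes\Lambda^2T^*\to\Lambda^{j+1}T^*\otimes T^*$. These are maps of polynomial functors, so the cohomology is given by the classical formulas. The group $H^1$ has degree $1$, resp.\ $0$; together with Proposition \ref{local} for $j=1$, this confirms the well-known condition \eqref{hyp} in our range. The group $H^2$ has degree $2$ and equals
\begin{equation}\label{schur}
\mathbb S_{(2,1)}T^*\otimes(V/V_L),\qquad\text{resp.}\qquad\mathbb S_{(2,2)}T^* .
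\end{equation}
By \cite{BR}, both Schur modules vanish if $\dim T\le1$. If $\dim T=2$, then $\mathbb S_{(2,1)}T^*$ is irreducible of dimension $2$, while $\mathbb S_{(2,2)}T^*$ is an even line for $T=\CC^{2|0}$ or $\CC^{0|2}$ and vanishes for $T=\CC^{1|1}$.

\begin{proposition}\label{projconf}
Let $m,n\ge22$ and $N=m+n$. Then $\dim\fg-\fU$ equals $4N-6$ in the projective case and $3N-6$ in the conformal case. The value $\fU$ is attained at an even deep vector.
\end{proposition}

\begin{proof}
Let $\psi$ be even and extremal. The codimension of $\ann(\psi)$ is one plus the number of roots missing from $R$. If $\psi$ has no core in $U$, then Lemma \ref{count} shows that the codimension is at least the claimed one. So let $W$ be a core in $U$, define $L$ by \eqref{defL}, and put $D=\dim V$.

All roots with $\zeta_L>0$ are missing. Otherwise, by Lemma \ref{split}, some $a\in L$ is below $W$. Then $a=*$ and $\ve_*-\ve_w$ is two-sided, so $\mu(Z)=\mu_*=0$, which is false.

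The space $U(\fm)\psi=U(T)\psi$ contains a nonzero $\fm$-invariant vector, which lies in \eqref{schur}. Hence $|L|\ge3$. If $R$ contains all $\ve_a-\ve_b$ with $a,b\in L$, then $\psi$ itself spans a $\gl(T)$-invariant line in \eqref{schur}. If not, then by closedness at least two of these roots are missing.

\emph{Conformal case}, $D=N+2$. Let $j=|L|$. There are $j(D-2j)+\dim\Lambda^2V_L$ roots with $\zeta_L>0$. For $4\le j\le D/2$, concavity gives
\[
j(D-2j)+\tbinom j2\ge\min\bigl(4D-26,\tfrac18D(D-2)\bigr)>3D-12=3N-6 .
\]
Let $j=3$ and $L=\{*,p,q\}$. If $T=\CC^{0|2}$, there are $3D-13$ roots with $\zeta_L>0$. If $T=\CC^{2|0}$, there are $3D-15$ of them, and two more roots are missing, because the line \eqref{schur} has weight $2\ve_*-2\ve_p-2\ve_q$, for which $\ve_*-\ve_p$ cannot be two-sided. In both cases the codimension is at least $3D-12$.

Conversely, a generator of this last line is even and deep. It is annihilated by all root vectors with $\zeta_L\le0$ except those of $\ve_*-\ve_p$ and $\ve_*-\ve_q$. So it gives equality.

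\emph{Projective case}, $D=N+1$. Let $L'$ be the set of indices outside $W$ that are not above $W$. An index outside $L\cup L'\cup W$ is both above and below $W$, so $\mu$ vanishes outside $L\cup L'$. Since $\zeta_L(\mu)=-1$ and $\sum\mu_i=0$, we have $L'\ne\emptyset$. The roots $\ve_a-\ve_b$ with $a\notin L'$ and $b\in L'$ are missing, as otherwise $b$ would be above $W$. With $j=|L|+|L'|\le D-7$, we have found $j(D-j)+|L||L'|$ missing roots. If $j\ge5$, this is at least $5(D-5)>4D-10=4N-6$. If $j=4$, it is $4D-13$. In that case $|L|=3$ and \eqref{schur} has no invariant line, so two more roots are missing. Thus the codimension is at least $4D-10$.

Conversely, let the order start with $L=\{*,p,q\}$ and end with $b$, where $p,q,b$ are odd. The lowest weight vector $\psi$ of \eqref{schur} is even and deep, of weight $\mu=2\ve_*-2\ve_p-\ve_q+\ve_b$. The set $R$ contains the roots of $\fn$ and those not involving $*,p,q,b$. For the odd simple root $\alpha=\ve_*-\ve_p$ we have $\mu(h_\alpha)=0$. So $e_\alpha\psi$ is $\fn$-invariant and lies in \eqref{schur}. It has degree $3$, hence vanishes. The codimension is therefore $4D-10$.
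\end{proof}

\subsection{The Lie superalgebra $D(2,1;a)$}

The even roots are $\pm2\ve_i$ and the odd roots are $\pm\ve_1\pm\ve_2\pm\ve_3$. The scalar product is $\langle\ve_i,\ve_j\rangle=s_i\delta_{ij}$, with $s_1+s_2+s_3=0$ and $s_1s_2s_3\ne0$. Odd roots are isotropic, and the Casimir element vanishes on $\fg$. By \cite[Theorem 1.1 and Table 1]{EKT}, condition \eqref{hyp} holds for the six parabolics with $k$ as in our Table \ref{tab}.

\begin{proposition}\label{Dbound}
For every parabolic of $D(2,1;a)$ we have $\fU\le10$ and $\fU_{\bar1}\le5$.
\end{proposition}

\begin{proof}
Let $\psi$ be extremal of weight $\mu$. Choose the signs of the $\ve_i$ so that $\ve_i(Z)\ge0$ and $-2\ve_i\in R$. The even dimension of $\ann(\psi)$ is $5+j$, where $j$ is the number of two-sided roots $2\ve_i$. Since $\mu\ne0$, we have $j\le2$. If $R$ meets every pair $\pm\gamma$ of roots, then $\psi$ is an eigenvector of the Casimir element, and Lemma \ref{extremal}(c) gives
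\begin{equation}\label{cas}
\langle\mu,\mu\rangle+\sum_{\gamma\in R}(-1)^{|\gamma|}\langle\mu,\gamma\rangle=0 .
\end{equation}

Suppose that an odd root $\alpha$ is two-sided, so that $\langle\mu,\alpha\rangle=0$. The other odd roots are $\pm(\alpha+\gamma_i)$, where $\gamma_i\in\{\pm2\ve_i\}$ and $i=1,2,3$. By closedness, $\pm(\alpha+\gamma_i)\in R$ if and only if $\pm\gamma_i\in R$, with the same sign. Hence $\dim\ann(\psi)=(5+j|5+j)$, and \eqref{cas} applies. The sum in \eqref{cas} cancels, so $\mu$ is isotropic. Being orthogonal to $\alpha$ in a nondegenerate $3$-space, it is a nonzero multiple of $\alpha$. Then $\langle\mu,\ve_i\rangle\ne0$ for all $i$, so $j=0$.

If no odd root is two-sided, then the odd dimension is at most $4$, and it remains to exclude $(7|4)$. In that case, say, $2\ve_2$ and $2\ve_3$ are two-sided, and by closedness the odd roots in $R$ are $-\ve_1\pm\ve_2\pm\ve_3$. Thus $\mu=c\,\ve_1$, where $c>0$ because $\mu(Z)>0$. But \eqref{cas} reads $c(c+2)s_1=0$, a contradiction.
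\end{proof}

\section{Geometric realizations of the bounds}\label{S4}

\subsection{Linear deformations that are exact}

As in the Kerr--Schild ansatz of general relativity, we look for linearized solutions on which all nonlinear terms vanish. Here they will vanish for reasons of weight. Let $\Sigma$ be the set of weights of $\Omega^1\oplus\Omega^2$.

\begin{lemma}\label{exact}
Let $\psi\in\cK$ be a nonzero even vector of weight $\mu$, with $j\mu\notin\Sigma$ for all $j\ge2$. Then there is a non-flat geometry with $\ker\mu\subset\gr(\sym)\subset\ann(\psi)$, such that $e_\gamma\in\gr(\sym)$ whenever $\gamma\in R$ and $\gamma+j\mu\notin\Sigma$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Represent $\psi$ by $\kappa\in F^{k+1}\Omega^2$ and write $\kappa=\nabla a$, with $\kappa$ and $a$ even of weight $\mu$. Put $A=\omega+a$. Since $a$ has positive degree, $A_-=(1+a_-)\omega$ is a coframe near the origin, and leading terms there are the Taylor terms of lowest degree. When a form of weight $\nu$ is rewritten in this coframe, it acquires additional terms of weights $\nu+j\mu$, $j\ge1$.

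Therefore the function representing $K=\kappa+\frac12[a,a]$ is $\kappa$ plus terms of weights $j\mu$, $j\ge2$, and these vanish. So $K\in F^{k+1}$, and $A$ defines a geometry of order $k$. By Proposition \ref{leading}, $\gr(\sym)\subset\ann(\psi)\ne\fg$. In particular, the geometry is not flat.

Let $\xi\in\ann(\psi)$ have weight $\gamma$, where $\gamma=0$ or $\gamma$ is as in the statement. Then $\xi\cdot\kappa=-\nabla b$ for some $b\in F^{k+1}\Omega^1$ of weight $\gamma+\mu$. By \eqref{action}, the form $b-[a,\hat\xi]-\iota_\xi\kappa$ is closed. So it equals $\nabla s_1$ for some $s_1$ of weight $\gamma+\mu$. Put $s=\hat\xi+s_1$ and define $X$ by $A_-(X)=s_-$. The function representing $d_As+\iota_XK$ is $b$ plus terms of weights $\gamma+j\mu$, $j\ge2$, which vanish. Thus $X$ is a symmetry, and its leading term is $X_\xi$.
\end{proof}

\subsection{The classical series}

\begin{proposition}\label{deep}
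For $\fg=\pgl(V)$ or $\osp(V)$, every even deep vector is realized.
\end{proposition}

\begin{proof}
Let $\zeta$ be $\zeta_L$ or $\zeta_{L\cup W}$. If $\zeta(\gamma)\le0$ and $j\ge2$, then $\zeta(\gamma+j\mu)\le-2\ell$, so $\gamma+j\mu\notin\Sigma$ by \eqref{floor}. Thus Lemma \ref{exact} applies. The subalgebra $\gr(\sym)$ contains $e_\gamma$ for all $\gamma\in R$ with $\zeta_L(\gamma)\le0$, and for all $\gamma\in R$ of the form $\ve_a-\ve_w$ with $a\in L$, $w\in W$. By Lemma \ref{split} and induction on $\zeta_L(\gamma)$, these generate all $e_\gamma$, $\gamma\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Lemma \ref{extremal}(b), the weight of a lowest weight vector $\psi$ occurs in $H^2(\fn,\fg)$. At most six of its $r\ge35$ coordinates are nonzero, so it vanishes on five consecutive indices. By Proposition \ref{local}, $\psi$ is deep, hence realized. The model is locally transitive because $\fm\subset\ann(\psi)$.

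(b) If $H^2(\fm,\fg)_{>k}=\cK^\fm=0$, then $\cK=0$, and all geometries are flat by Theorem \ref{T1}. Otherwise, combine Theorem \ref{T1} with Propositions \ref{stable} and \ref{deep}.
\end{proof}

Likewise, Theorem \ref{T1} and Propositions \ref{projconf} and \ref{deep} give the first two rows of Table \ref{tab}.

\subsection{The six $D(2,1;a)$ geometries}

By \cite[Figure 1]{EKT}, each of the six parabolics can be represented on a Dynkin diagram with a crossed odd node. Let $\alpha$ be the corresponding simple root, so that $\alpha(Z)=1$. Put $e=e_\alpha$, $f=e_{-\alpha}$ and $\ft=\ker\alpha\subset\fh$. Let $\fu$ be spanned by the negative root vectors other than $f$. Then
\[
\fa=(\ft\oplus\langle e,f\rangle)\ltimes\fu
\]
is a subalgebra of dimension $(5|5)$ that contains $\fm$. Up to a permutation of the $s_i$, the algebra $\fu$ is $\fm_{23}^{\rm I}$ from \cite{EKT}. Thus $\fu=V_1\oplus V_2\oplus V_3$, where the $V_i$ are $\alpha$-strings of dimension $(1|1)$, and the only nontrivial bracket is a map $B:V_1\otimes V_2\to V_3$. The torus $\ft$ acts on $V_i$ by a character $\chi_i$, and $\chi_3=\chi_1+\chi_2$. The numbers $c_i=\chi_i(h_\alpha)$ are nonzero, because each string contains an even root and no even root is orthogonal to $\alpha$.

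Choose $h\in\ft\setminus\CC h_\alpha$, and put $\tau_i=\chi_i(h)/c_i$ and $\sigma=(\tau_2-\tau_1)/c_3$. We change the following brackets of $\fa$ and keep all the others:
\begin{equation}\label{deform}
[f,f]'=2h,\qquad[f,v]'=[f+\tau_ie,v]\quad(v\in V_i),\qquad B'=B\circ(1+\sigma e_1e_2).
\end{equation}
Here $e_i$ and $f_i$ denote the actions of $e$ and $f$ on the $i$-th factor of $V_1\otimes V_2$.

\begin{lemma}
Formulas \eqref{deform} define a Lie superalgebra $\fa'$, with bracket $[\,,]'=[\,,]+\varphi$, where $\varphi$ has weight $2\alpha$.
\end{lemma}

\begin{proof}
The subspace $\ft\oplus\langle e,f\rangle$ remains a Lie superalgebra, since its brackets lie in its central part $\ft$. It acts on $V_i$, since $(f+\tau_ie)^2=\tau_ic_i=\chi_i(h)$ there. It remains to check that $B'$ is equivariant. The operator $Q=1+\sigma e_1e_2$ commutes with $\ft$, $e_1$ and $e_2$, and $[e_1e_2,f_1+f_2]=c_2e_1-c_1e_2$. As $c_3\tau_3=c_1\tau_1+c_2\tau_2$, we have $\tau_1+\sigma c_2=\tau_3=\tau_2-\sigma c_1$. Therefore
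\[
Q\,(f_1+\tau_1e_1+f_2+\tau_2e_2)\,Q^{-1}=f_1+f_2+\tau_3(e_1+e_2),
\]
and the equivariance of $B'$ follows from that of $B$.
\end{proof}

\begin{proposition}\label{Dmodel}
For each of the six parabolics there is a non-flat geometry with $\fa'\subset\sym$.
\end{proposition}

\begin{proof}
Since $\varphi$ has degree $2$, the subspace $\fa^0=\fa\cap\fp$ is a subalgebra of $\fa'$. Let $M$ be the local homogeneous superspace of the pair $(\fa',\fa^0)$. The action is effective: by \eqref{hyp}, repeated brackets with $\fm$ move any nonzero element out of $\fa^0$. Let $A$ be the pullback of the Maurer--Cartan form of $\fa'$ by a local section, viewed as a form with values in $\fa\subset\fg$. This is a gauge, and $K=-\frac12\varphi(A,A)\in F^2$. For each fundamental vector field $X$ there is an $\fa^0$-valued function $\lambda$ with
\[
L_XA=d\lambda+[A,\lambda]'=d_A\lambda+\varphi(A,\lambda)\in d_A\lambda+F^2 .
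\]
As $k\le1$, we get a geometry of order $k$ with $\fa'\subset\sym$.

The leading term of $K$ is the constant cochain $-\varphi|_{\Lambda^2\fm}$, of weight $2\alpha$. A $1$-cochain $b$ of that weight has $b(f)\in\CC e$, so $\partial b(f,f)\in\CC h_\alpha$. But $\varphi(f,f)=2h\notin\CC h_\alpha$. So the leading term defines a nonzero class in $\cK^\fm$. By Proposition \ref{leading}, $Z\notin\gr(\sym)$, and the geometry is not flat.
\end{proof}

Together with Theorem \ref{T1} and Proposition \ref{Dbound}, this finishes the proof of Theorem \ref{T3}.

\subsection{Odd Grassmannians}

\begin{proof}[Proof of Theorem \ref{T4}]
Order the weights of $V$ as $\ve_1,\dots,\ve_m,\delta_1,\dots,\delta_n$, the $\delta_j$ being odd. The roots of $\fm=\fg_{-1}$ are $\delta_j-\ve_i$.

\emph{Cohomology.} Let $\mu$ be a lowest weight of $H^j(\fm,\fg)_{>0}$, first for $j=1$ and then for $j=2$. As in Lemma \ref{extremal}(b), it is a weight of $H^j(\fn,\fg)$. Its coordinates are non-decreasing along the $\ve$'s and along the $\delta$'s, and at most six are nonzero. So it vanishes on five consecutive indices of each parity. By Proposition \ref{local}, $\zeta_L(\mu)=-1$ both for some $L$ consisting of even indices and for some $L$ containing all even indices. Hence every cochain of weight $\mu$ has values in $\fg_{-1}$ and has degree $j-1$. Thus $H^1(\fm,\fg)_{>0}=0$, and $\cK^\fm=H^2(\fm,\fg)_{>0}$ is concentrated in degree $1$. Note that parity in $\cK$ equals the parity of the degree.

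\emph{The bound on $\fU_{\rm KT}$.} Let $0\ne\phi\in\cK^\fm$. If $\xi\in\fg_1$ and $[\fm,\xi]$ annihilates $\phi$, then $\xi\cdot\phi$ is $\fm$-invariant of degree $2$, so it vanishes. Therefore $\pr(\fm,\ann_{\fg_0}(\phi))=\ann(\phi)$. As in Lemma \ref{extremal}(a), we may assume that $\phi$ is a lowest weight vector. The $\ve$-coordinates of its weight are non-decreasing with sum $1$, so the last one is nonzero. If $\ve_i-\delta_j\in R$, then this root and $\ve_m-\delta_j$ are two-sided, so the coordinates at $\ve_i$ and $\delta_j$ are nonzero. With at most six nonzero coordinates, there are at most nine such roots. So $\fU_{\rm KT}\le\dim\fg-mn+9$.

\emph{The model.} Let $x\in\fm^*$ be dual to $e_{\delta_1-\ve_m}$. The cochain $x\wedge x\otimes e_{\delta_n-\ve_1}$ is closed, since it has degree $1$. It is not exact, since its weight $-\ve_1+2\ve_m-2\delta_1+\delta_n$ is not a sum of two roots. Its class $\phi$ is $\fn$-invariant. The module $U(\fg)\phi\subset\cK$ is simple, because any nonzero submodule contains an $\fm$-invariant vector, and so meets the degree $1$ part, which is the simple $\fg_0$-module $U(\fg_0)\phi$.

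Recall the rule of odd reflections in a simple module \cite{Mu}. Let $\chi$ be a lowest weight vector of weight $\nu$, and $\alpha$ a simple root. If $\nu(h_\alpha)=0$, then $e_\alpha\chi=0$. For $\alpha=\ve_i-\delta_j$, the number $\nu(h_\alpha)$ is, up to a nonzero factor, the sum of the two coordinates. After the two indices are transposed, the lowest weight vector is $\chi$ if this sum is zero, and $e_\alpha\chi$ otherwise.

Transposing $\ve_m$ and $\delta_1$ does not change $\phi$. Next move $\delta_1$ to the left past $\ve_{m-1},\dots,\ve_2$, and move $\ve_m$ to the right past $\delta_2,\dots,\delta_{n-1}$. Each of these steps adds a root, and we arrive at the lowest weight
\[
-\ve_1-m\delta_1+(\ve_2+\dots+\ve_{m-1})-(\delta_2+\dots+\delta_{n-1})+n\ve_m+\delta_n ,
\]
written in the new order. If the corresponding vector is odd, transpose also $\ve_1$ and $\delta_1$, which adds one more odd root. We obtain an even lowest weight vector $\psi$. Its weight $\mu$ vanishes on $h_\alpha$ for every simple root $\alpha$ of the middle $m+n-4$ indices. Hence
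\[
\operatorname{codim}\ann(\psi)\le4(m+n-4)+6+1=4(m+n)-9 .
\]
Finally, $\cO$ is an exterior algebra, so the $\ve_m$-coordinate of any weight in $\Sigma$ is at most $n+3$. That of $\gamma+j\mu$, for $\gamma$ a root or zero and $j\ge2$, is at least $2n-1$. By Lemma \ref{exact}, $\psi$ is realized.
\end{proof}

\section{Concluding remarks and outlook}\label{S5}

\subsection{Transitivity}

If a geometry is locally transitive, then $\fm\subset\gr(\sym)$, and the vector $\psi$ of Theorem \ref{T1} lies in $H^2(\fm,\fg)$. So \eqref{UKT} remains a valid bound for such geometries. For the odd Grassmannians of Theorem \ref{T4}, the space $H^2(\fm,\fg)_{>0}$ is purely odd, so every locally transitive structure is flat. The curvature of our model vanishes to order at least $m+n-4$ at the only point of $M$. It can be thought of as an impulsive wave: in odd variables, a delta function is a polynomial.

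\subsection{Open cases}

We have not proved that $\fS=\fU$ outside the range of Theorems \ref{T2} and \ref{T3}. In low rank this equality has exceptions already for Lie algebras \cite{KT}. Theorem \ref{T1} applies to the parabolics of $G(3)$ and $F(4)$ and to the superconformal gradings, but we have not computed $\fU$ for them.

The even dimension alone poses a separate problem. For instance, the product of the flat plane with the odd sphere $OSp(1|2)/Sp(2)$ is not conformally flat and has an isometry algebra of dimension $(6|2)$. It is a geometry of type $\osp(4|2)=D(2,1;1)$, so $(5|5)$ is not a bound in both parities at once. Real forms, the smooth category and the classification of submaximal models also remain to be studied.

\end{document}
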